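\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,url}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\mc}{\mathcal}
\newcommand{\C}{\mathbb C}
\newcommand{\ii}{\mathrm i}
\newcommand{\bR}{\mathbf R}
\newcommand{\bE}{\mathbf E}
\newcommand{\bG}{\mathbf G}
\newcommand{\bD}{\tilde{\mathbf G}}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\sM}{\mathsf M}
\newcommand{\sC}{\mathsf C}
\newcommand{\sF}{\mathsf F}
\newcommand{\sK}{\mathsf K}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Exact boundary controllability of a multilayer Rao-Nakra sandwich beam with a single actuator}
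\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Rao-Nakra sandwich beam with $n$ cores is governed by $n+2$ coupled equations. It is known to be exactly controllable when each equation has its own boundary control and the damping is small. We prove that one actuator, at one end of one outer layer, controls all sufficiently smooth states. This holds for any number of layers, any wave speeds, and hinged, clamped or mixed boundary conditions. It holds without damping and for all but finitely many sizes of the damping, provided the length avoids a set of Hausdorff dimension zero. The optimal control time is the sum of the round-trip times of the $n+2$ waves. Under explicit conditions the bending moment alone also suffices, and for a generic damped hinged beam we find the exact space that it reaches with $L^2$ controls. The key step is a quantitative uniqueness theorem for the eigenvalue problem with one vanishing observation. Its proof uses Ax's theorem on exponentials and o-minimality.
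\end{abstract}

\section{Introduction}

A sandwich beam is built from stiff layers separated by compliant cores that deform in shear. The model of Rao and Nakra \cite{RN} retains the transverse, rotary and longitudinal inertia of the stiff layers. We study its multilayer version, due to Hansen \cite{H}, with $n\ge1$ cores and $n+1$ stiff layers:
\begin{equation}\label{main}
\left\{\begin{array}{l}
m\ddot w-\alpha\ddot w''+Kw''''-\nu^T(\Gamma s+\eta\tilde\Gamma\dot s)'=0,\\[2pt]
R\ddot y-Ey''+B^T(\Gamma s+\eta\tilde\Gamma\dot s)=0,\\[2pt]
\text{where } s=By+\nu w',
\end{array}\right.\qquad 0<x<L.
\end{equation}
Primes and dots are derivatives in $x$ and $t$. The transverse displacement is $w$, the longitudinal displacements of the stiff layers are $y=(y_1,\dots,y_{n+1})^T$, and $s$ measures the shear in the cores.

The constants $m,\alpha,K$ and the entries of $\nu\in\mathbb R^n$ are positive. The matrices $R,E$ (of order $n+1$) and $\Gamma$ (of order $n$) are diagonal with positive entries $R_l,E_l,\Gamma_l$, and $(By)_l=y_{l+1}-y_l$. The diagonal matrix $\tilde\Gamma\ge0$ distributes the damping among the cores, and $\eta\ge0$ is its size. In the notation of \cite{OH},
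\[
R=\mathbf h_{\mc O}\mathbf p_{\mc O},\quad E=\mathbf h_{\mc O}\mathbf E_{\mc O},\quad \Gamma=\mathbf h_E^{-1}\mathbf G_E,\quad \eta\tilde\Gamma=\mathbf h_E^{-1}\tilde{\mathbf G}_E,\quad \nu=\mathbf h_EN .
\]
All data except $\eta$ and $L$ are fixed throughout.

Put $u=(u_0,\dots,u_{n+1})^T=(w',y)^T$, and let $e_0,\dots,e_{n+1}$ be the coordinate vectors. We choose one index $a$, the \emph{actuator}. We impose $w(0,t)=w(L,t)=0$ and hinged-Neumann, clamped-Dirichlet or mixed conditions:
\begin{equation}\label{bc}
\begin{array}{lll}
u'(0,t)=0,& u'(L,t)=f(t)e_a,&\qquad\text{(h-N)}\\
u(0,t)=0,& u(L,t)=f(t)e_a,&\qquad\text{(c-D)}\\
u(0,t)=0,& u'(L,t)=f(t)e_a.&\qquad\text{(m-m)}
\end{array}
\end{equation}
The scalar $f$ is the only control. For $a\ge1$ it is the axial force or the displacement of one layer. For $a=0$ it is the bending moment or the rotation angle. The state is $Y=(w,y,\dot w,\dot y)$, with $Y(0)=Y^0$. The wave speeds are $c_0=\sqrt{K/\alpha}$ and $c_l=\sqrt{E_l/R_l}$.

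\subsection{Background}

\"Ozer and Hansen \cite{OH} proved exact controllability of \eqref{main} for $T>2L/\min c_j$ and small damping, with a separate control in each of the $n+2$ components of \eqref{bc}. Their work extended the three-layer results of \cite{HR1,Raj}. Uniform stabilization by boundary feedback in every equation is proved in \cite{OH2}. Dynamic boundary conditions are treated in \cite{BCC}, and partial interior damping in \cite{LRZ,AL}.

Hansen and Rajaram \cite{HR2} studied whether fewer controls suffice. For a damped three-layer beam they obtained controllability modulo a finite-dimensional space, using a suitably constructed scalar control. A multilayer result is given in \cite{HS}. It requires distinct wave speeds and a tuning of the damping in each layer, and it does not reach a single control when speeds coincide. For a related composite beam, Ammari and Sini \cite{AS} show that one force cannot control the energy space.

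Control by one input, with a loss of derivatives, is known for weakly coupled wave equations \cite{Al,LR,AT}, for the Timoshenko beam \cite{ACGW}, and for networks of strings \cite{DZ}. These works rely on equal speeds, on weak coupling, or on arithmetic conditions for an explicit spectrum. For \eqref{main} the speeds are arbitrary, the coupling is not small, and a clamped end converts each wave into the others.

\subsection{Main results}

The energy space $\mc H$ and the generator $\mc A$ are defined in Section \ref{sec:semi}. For (h-N) with $a=0$, the control does not affect the mean values of $y$. In this \emph{zero-mean case} we restrict $\mc H$ to states in which $y$ and $\dot y$ have mean zero. Let
\begin{equation}\label{tau}
\tau=2L\Big(\frac1{c_0}+\frac1{c_1}+\dots+\frac1{c_{n+1}}\Big).
\end{equation}

\begin{prop}\label{wp}
For $Y^0\in\mc H$ and $f\in H^2_0(0,T)$, problem \eqref{main}--\eqref{bc} has a unique finite-energy solution, and $Y(T)\in\mc H$ depends continuously on $(Y^0,f)$.
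\end{prop}

We call the actuator \emph{admissible} in either of two cases:
\begin{itemize}
\item[(a)] it acts on an outer layer, that is, $a=1$ or $a=n+1$;
\item[(b)] $a=0$, the speeds $c_1,\dots,c_{n+1}$ are pairwise distinct, and $\Gamma_l\nu_l\ne\Gamma_{l+1}\nu_{l+1}$ for $1\le l<n$.
\end{itemize}
Case (a) puts no condition on the beam. Our main theorem is the following.

\begin{thm}\label{control}
Let the actuator be admissible. There is a finite set $\mc E\subset(0,\infty)$, and for each $\eta\in[0,\infty)\setminus\mc E$ a set $\mc N\subset(0,\infty)$ of Hausdorff dimension zero, such that the following holds for every $L\notin\mc N$ and each of the boundary conditions \eqref{bc}.
\begin{itemize}
\item[(i)] Let $T>\tau$. There is an integer $s_0$ such that, for every integer $k\ge2$ and all $Y^0,Y^1\in\mc D(\mc A^{k+s_0})$, some $f\in H^k_0(0,T)$ steers $Y^0$ to $Y(T)=Y^1$, with
\[
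\|f\|_{H^k}\le C\big(\|Y^0\|_{\mc D(\mc A^{k+s_0})}+\|Y^1\|_{\mc D(\mc A^{k+s_0})}\big).
\]
\item[(ii)] Let $T<\tau$. The states reachable from rest in time $T$ are not dense in $\mc H$.
\end{itemize}
\end{thm}

For a generic damped hinged beam the loss is exactly one derivative. Set
\[
\bR=\diag(\alpha,R),\quad \bE=\diag(K,E),\quad \bG=[\nu\ B]^T\Gamma[\nu\ B],\quad \bD=[\nu\ B]^T\tilde\Gamma[\nu\ B],
\]
with rows and columns indexed by $0,\dots,n+1$, and let $\gamma_j=\eta\bD_{jj}/(2\bR_{jj})$.

\begin{thm}\label{space}
Consider (h-N) with an admissible actuator $a=0$ and $\eta\notin\mc E$. Suppose that $c_0,\dots,c_{n+1}$ are pairwise distinct, that $\gamma_0,\dots,\gamma_{n+1}$ are pairwise distinct, and that $\bD_{0j}\ne0$ for $j\ge1$. Then for all but countably many $L$ and all $T>\tau$, the set of states reachable from rest with $f\in L^2(0,T)$ is
\[
\mc R=\{(w,y,\dot w,\dot y)\in\mc H:\ y\in H^2,\ y'(0)=y'(L)=0,\ \dot y\in H^1\}.
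\]
\end{thm}

Now consider the homogeneous system, that is, \eqref{main}--\eqref{bc} with $f=0$. We write $Z(t)$ for its state and observe the single trace
\begin{equation}\label{obsdef}
\varphi(t)=\bE_{aa}u_a(L,t)\quad\text{for (h-N), (m-m)},\qquad \varphi(t)=-\bE_{aa}u_a'(L,t)\quad\text{for (c-D)}.
\end{equation}
Theorem \ref{control} follows from the next result. The norms $\|\cdot\|_s$ are defined in \eqref{norms}.

\begin{thm}\label{obs}
Let $a,\eta,L$ be as in Theorem \ref{control}.
\begin{itemize}
\item[(i)] If $T>\tau$, there is $s_0$ such that for every integer $k\ge0$ all smooth homogeneous solutions satisfy
\[
\|Z(0)\|_{-k-s_0}\le C\|\varphi\|_{H^{-k}(0,T)}.
\]
\item[(ii)] If $T<\tau$, some nonzero smooth homogeneous solution has $\varphi=0$ on $[0,T]$.
\end{itemize}
\end{thm}

The same estimates show that one boundary damper stabilizes the whole beam.

\begin{cor}\label{stab}
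Let $a,\eta,L$ be as in Theorem \ref{control}; in particular $\eta=0$ is allowed. Impose (m-m) with the feedback $f=-\dot u_a(L,t)$. There is $\epsilon>0$ such that $\|Y(t)\|_{\mc H}\le Ct^{-\epsilon}\|Y^0\|_{\mc D}$ for $t\ge1$, where $\mc D$ is the domain of the closed-loop generator with its graph norm.
\end{cor}

Compared with \cite{OH}, the number of controls drops from $n+2$ to one, and the damping need not be small. Compared with \cite{HR2,HS}, neither damping nor distinct speeds are needed, and all three boundary conditions are covered. A loss of derivatives and an exceptional set of lengths are unavoidable in general (Section \ref{sec:nec}). We do not compute $s_0$ outside the setting of Theorem \ref{space}, and we leave open the case $T=\tau$.

The method is as follows. At frequency $\lambda$ the beam carries $n+3$ pairs of waves $e^{\pm\mu_j(\lambda)x}$. We first show that the exponents $\mu_j$ are linearly independent and that the actuator sees each wave. Second, we show that the eigenvalue problem with zero observation forces the numbers $e^{\mu_jL}$ into an algebraic set of codimension two. Ax's theorem \cite{Ax} then shows that it has solutions only at isolated points $(\lambda,L)$. Third, o-minimality turns this qualitative statement into a polynomial lower bound for almost every $L$. Finally, H\"ormander's corona theorem \cite{Ho} converts the lower bound into observability.

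Several ideas are borrowed. Secular polynomials are used to prove generic nonvanishing of eigenfunctions on metric graphs; see Alon \cite{Alon}. There all edge lengths vary independently, whereas here only $L$ varies. B\'ezout identities for compactly supported distributions are a standard tool for delay equations \cite{CFMS}. The use of a convolution equation to shorten the observation time is in the spirit of \cite{DZ}. The idea that damping separates the branches, used in Theorem \ref{space}, comes from \cite{HR2,HS}.

Section \ref{sec:semi} gives the semigroup formulation and Section \ref{sec:disp} studies the exponents $\mu_j$. Section \ref{sec:obs} contains the key uniqueness result, Lemma \ref{key}, and the proof of Theorem \ref{obs}. The remaining results are proved in Section \ref{sec:con}. The letters $C$ and $N$ denote constants that may change from line to line.

\section{Semigroup formulation}\label{sec:semi}

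In terms of the shear force $Q$, system \eqref{main} is equivalent to
\begin{equation}\label{sys}
\bR\ddot u-\bE u''+\bG u+\eta\bD\dot u=Qe_0,\qquad Q'=m\ddot w,\qquad w'=u_0 .
\end{equation}
For $v=(w,y)$ and $\hat v=(\hat w,\hat y)$ define the symmetric bilinear forms
\[
\fa(v,\hat v)=\int_0^L(\bE u'\cdot\hat u'+\bG u\cdot\hat u),\quad
\fb(v,\hat v)=\int_0^L\bD u\cdot\hat u,\quad
\fc(v,\hat v)=\int_0^L(mw\hat w+\bR u\cdot\hat u).
\]
Let $\mc X=H^1_0\times(L^2)^{n+1}$, normed by $\fc$. Let $\mc X_1$, normed by $\fa+\fc$, consist of the $v\in\mc X$ such that $u\in (H^1)^{n+2}$ and $u$ vanishes at each end where \eqref{bc} prescribes $u$. Put $\mc H=\mc X_1\times\mc X$.

For (h-N) with no axial force, the mean $\bar y$ of $y$ satisfies
\begin{equation}\label{mean}
R\ddot{\bar y}+B^T\Gamma B\bar y+\eta B^T\tilde\Gamma B\dot{\bar y}=0,
\end{equation}
and $(w,y)=(0,\bar y)$ is itself a homogeneous solution. In the zero-mean case we add the condition $\bar y=0$ to the definitions of $\mc X$ and $\mc X_1$.

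Define $\mc A(v^0,v^1)=(v^1,v^2)$ by
\[
\fc(v^2,\hat v)=-\fa(v^0,\hat v)-\eta\fb(v^1,\hat v)\qquad\text{for all }\hat v\in\mc X_1 .
\]
Its domain consists of the pairs in $\mc X_1\times\mc X_1$ for which such a $v^2\in\mc X$ exists. Since $\fb$ is bounded on $\mc X$, $\mc A$ is a bounded perturbation of a skew-adjoint operator. It therefore generates a group $e^{t\mc A}$. Fix $\beta_0$ with $\|e^{t\mc A}\|\le e^{(\beta_0-1)t}$ for $t\ge0$, and set
\begin{equation}\label{norms}
\|Y\|_s=\|(\beta_0-\mc A)^sY\|_{\mc H},\qquad s\in\mathbb Z .
\end{equation}
By elliptic regularity, the data in the dense space $\bigcap_s\mc D(\mc A^s)$ give exactly the homogeneous solutions of class $C^\infty([0,L]\times\mathbb R)$.

For $Y=(v^0,v^1)$ and $Z=(\hat v^0,\hat v^1)$ let
\[
[Y,Z]=\fc(v^1,\hat v^0)+\fc(v^0,\hat v^1)+\eta\fb(v^0,\hat v^0).
\]
This form is bounded on $\mc H$. It is nondegenerate, as one sees by first taking $\hat v^0=0$. On $\mc D(\mc A)$ we have $[\mc AY,Z]=\fc(v^1,\hat v^1)-\fa(v^0,\hat v^0)=[Y,\mc AZ]$. Hence
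\begin{equation}\label{pair}
[e^{t\mc A}Y,Z]=[Y,e^{t\mc A}Z],\qquad |[Y,Z]|\le C\|Y\|_s\|Z\|_{-s}.
\end{equation}

\section{Characterization of the dispersion branches}\label{sec:disp}

Put $d=n+3$. For solutions of \eqref{sys} proportional to $e^{\lambda t}$, the vector $X=(w,u,Q,u')\in\C^{2d}$ solves $X'=H(\lambda)X$, where $H$ is a matrix polynomial with real coefficients. For $\lambda\ne0$ put $U=\big(Q/(\ii\lambda\sqrt m),\,\bE^{1/2}u\big)\in\C^d$, with components indexed by $*,0,\dots,n+1$. Then $w=Q'/(m\lambda^2)$, and the equation is equivalent to
\begin{equation}\label{P}
U''=P(\lambda)U,\qquad
P(\lambda)=\begin{pmatrix}0&-\ii\kappa\lambda e_0^T\\ -\ii\kappa\lambda e_0&\bE^{-1/2}(\lambda^2\bR+\lambda\eta\bD+\bG)\bE^{-1/2}\end{pmatrix},
\end{equation}
where $\kappa=\sqrt{m/K}$.

\begin{lem}\label{hf}
There are $\rho>0$ and matrices $V(\lambda)$ and $\mu(\lambda)=\diag(\mu_*,\mu_0,\dots,\mu_{n+1})$, holomorphic for $|\lambda|>\rho$, such that $V^TV=I$ and $V^TPV=\mu^2$. The matrix $V$ is holomorphic at infinity, and for $0\le j\le n+1$
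\begin{equation}\label{asym}
\mu_*=\sqrt{m/\alpha}+O(\lambda^{-1}),\quad \mu_j=\lambda/c_j+O(1),\quad V_{**}=1+O(\lambda^{-1}),\quad V_{*j},V_{j*}=O(\lambda^{-1}).
\end{equation}
\end{lem}

\begin{proof}
Let $\varepsilon=1/\lambda$ and conjugate $\varepsilon^2P$ by $\diag(\ii,I)$. The result is a polynomial in $\varepsilon$ with real coefficients, symmetric for the form $J=\diag(-1,I)$. At $\varepsilon=0$ it equals $\diag(0,c_0^{-2},\dots,c_{n+1}^{-2})$.

The simple eigenvalue $0$ continues analytically, with an eigenvector close to $e_*$. By second-order perturbation theory it equals $\varepsilon^2m/\alpha+O(\varepsilon^3)$. The $J$-orthogonal complement of this eigenvector is invariant, and $J$ is positive definite on it for small real $\varepsilon$. In an analytic $J$-orthonormal basis of the complement we obtain a real symmetric analytic matrix. By Rellich's theorem \cite[Ch.~II, \S6]{Ka} it has analytic eigenvalues and analytic orthonormal eigenvectors. Undo the conjugation, normalize the first eigenvector, and take square roots of the eigenvalues.
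\end{proof}

Let $p=V^Te_*$ and $r=V^Te_a$. These are two rows of $V$, so $p^Tp=1$ and $r^Tp=0$. We need three conditions.
\begin{itemize}
\item[(B1)] The $d$ functions $\mu_j$ are linearly independent over $\C$.
\item[(B2)] None of the $d$ functions $r_j$ vanishes identically.
\item[(B3)] If $a\ge1$, there are no $\lambda\in\C$ and $y\ne0$ with $(\lambda^2R+B^T(\Gamma+\lambda\eta\tilde\Gamma)B)y=0$ and $y_a=0$.
\end{itemize}

\begin{prop}\label{branches}
For an admissible actuator, (B1)--(B3) hold for all $\eta\ge0$ outside a finite set $\mc E\subset(0,\infty)$.
\end{prop}

\begin{proof}
In Steps 1--3 we take $\eta=0$ and $\lambda=\ii\omega$.

\emph{Step 1: the branches.} The matrix $P(\ii\omega)$ is real symmetric for real $\omega$. By Rellich's theorem, its eigenvalues $\Lambda_j(\omega)=\mu_j^2$ and its eigenvectors continue analytically to all $\omega\in\mathbb R$.

The matrix $B^T\Gamma B\ge0$ is tridiagonal with nonzero off-diagonal entries. So the problem $B^T\Gamma By=\omega^2Ry$ has simple eigenvalues $0<\omega_1^2<\dots<\omega_n^2$, and its eigenvectors have nonzero first and last entries. Expanding along the row and column $*$ gives
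\begin{equation}\label{det}
\det P(\ii\omega)=C\omega^4\prod_{l=1}^n(\omega_l^2-\omega^2),\qquad C>0 .
\end{equation}

The matrix $P(0)\ge0$ has rank $n$. Its kernel is spanned by the orthogonal vectors $e_*$, $\bE^{1/2}g^\circ$ and $\bE^{1/2}g$, where $g^\circ=(0,1,\dots,1)^T$ and
\[
g=(1,y)^T,\qquad By=-\nu,\qquad \textstyle\sum_lE_ly_l=0 .
\]
The $\omega$-derivative of $P(\ii\omega)$ at $0$ is $\kappa(e_*e_0^T+e_0e_*^T)$. Its compression to the kernel annihilates $\bE^{1/2}g^\circ$, and has eigenvalues $\pm\kappa_1$, with $\kappa_1>0$, and eigenvectors $e_*\pm\bE^{1/2}g/|\bE^{1/2}g|$. Thus exactly three branches vanish at $0$:
\[
\Lambda_\pm=\pm\kappa_1\omega+O(\omega^2),\qquad \Lambda_\circ=-\kappa_2\omega^2+O(\omega^3).
\]
Here $\kappa_2>0$ by \eqref{det}.

So $n+1$ branches are positive for small $\omega>0$. For large $\omega$ only $\Lambda_*$ is positive, by \eqref{asym}. By \eqref{det}, the branches have exactly $n$ zeros on $(0,\infty)$ in total, one simple zero at each $\omega_l$. Each of them must therefore be a change from positive to negative, and they lie on $n$ different branches. We call these the cutoff branches. The other three are $\Lambda_-$ and $\Lambda_\circ$, which stay negative, and $\Lambda_*$, which stays positive.

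\emph{Step 2: (B1).} Continue a relation $\sum t_j\mu_j=0$ from large $\omega$ down to $0$, passing above the points $\omega_l$. A small loop around $\omega_l$ changes the sign of one $\mu_j$ and fixes the others. Hence the cutoff branches have zero coefficients, and
\[
t_-\mu_-+t_\circ\mu_\circ+t_*\mu_*=0 .
\]
A small loop around $0$ changes the sign of $\mu_-$, fixes $\mu_\circ$, and sends $\mu_*$ to $\pm\mu_*$. So one of $t_-,t_\circ$ vanishes. As $\omega\to\infty$, $\mu_-$ and $\mu_\circ$ are unbounded, while $\mu_*$ has a finite nonzero limit. Hence the other two coefficients vanish too.

\emph{Step 3: (B2).} Write an eigenvector as $(U_*,\bE^{1/2}u)$ with $u=(u_0,y)$. It satisfies
\begin{equation}\label{rows}
\Lambda U_*=\omega\sqrt m\,u_0,\qquad (B^T\Gamma B-\omega^2R-\Lambda E)y=-u_0B^T\Gamma\nu .
\end{equation}
In case (a) it suffices to find on each branch one $\omega$ at which $y_1y_{n+1}\ne0$.
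\begin{itemize}
\item On a cutoff branch take $\omega=\omega_l$. Then $u_0=0$. Also $y\ne0$, since otherwise row $0$ would give $U_*=0$. So $y$ is an eigenvector of the tridiagonal problem.
\item On $\Lambda_\circ$ and $\Lambda_-$ take $\omega=0$. Then $u$ is a nonzero multiple of $g^\circ$ or $g$. The entries $y_l$ of $g$ decrease strictly and have weighted mean zero, so $y_1>0>y_{n+1}$.
\item On $\Lambda_*$ take $\omega$ large. Then $u_0\ne0$ and $y=\omega^{-2}u_0(R^{-1}B^T\Gamma\nu+O(\omega^{-2}))$ by \eqref{rows}. The first and last entries of $B^T\Gamma\nu$ are $-\Gamma_1\nu_1$ and $\Gamma_n\nu_n$.
\end{itemize}
In case (b) suppose that $u_0\equiv0$ on a branch. Then $U_*\equiv0$, and row $0$ gives $\nu^T\Gamma By\equiv0$. As $\omega\to\infty$, $y$ tends to an eigenvector of $E^{-1}R$. This is a nonzero multiple of a coordinate vector, because $c_1,\dots,c_{n+1}$ are distinct. So an entry of $B^T\Gamma\nu$ vanishes, contrary to (b).

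\emph{Step 4: damping.} Where $P$ has distinct nonzero eigenvalues, let $W(\lambda,\eta)$ be the square of the Wronskian in $\lambda$ of the $\mu_j$, multiplied by $\prod_jr_j^2$. Note that $r_j^2$ is a diagonal entry of a spectral projector. The function $W$ is algebraic and does not depend on the labelling or the signs of the branches, so it is rational. By Steps 2 and 3 it is defined and nonzero at some point $(\lambda_0,0)$. The same then holds at $(\lambda_0,\eta)$ for all but finitely many $\eta$. This gives (B1) and (B2).

For (B3) let $a\in\{1,n+1\}$. If $\Gamma+\lambda\eta\tilde\Gamma$ is invertible, the tridiagonal recursion shows that $y_a=0$ implies $y=0$. Otherwise $\lambda\eta=-\Gamma_l/\tilde\Gamma_l$ for some $l$, and in particular $\eta>0$. Then $\Gamma+\lambda\eta\tilde\Gamma$ is one of finitely many fixed matrices. So $y\ne0$ leaves only finitely many values for $\lambda$, and hence for $\eta$.
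\end{proof}

From now on (B1)--(B3) are assumed. The eigenvalues $\mu_j^2$ are then distinct functions, so the entries of $\mu$ and $V$ are algebraic over $\C(\lambda)$. Let $\mathbb F_0$ be the field they generate over $\C(\lambda)$, and let $\mathbb F$ be its algebraic closure. Identities in $\mathbb F_0$ persist under analytic continuation. We can therefore use them near any $\lambda$ outside a finite set.

\section{Observability results and the proof of Theorem \ref{obs}}\label{sec:obs}

\subsection{The eigenvalue problem with zero observation}

Call an end \emph{Neumann} if $w$ and $u'$ are prescribed there, and \emph{Dirichlet} if $w$ and $u$ are. Let $\xi\in\C^d$ be the remaining components of $X(0)$. The solutions that satisfy the conditions at $x=0$ are then $X(x)=e^{xH(\lambda)}\iota\xi$, with a constant matrix $\iota$. Let $\sM\xi\in\C^d$ be the prescribed components of $X(L)$, and let $\sC\xi$ be the observation \eqref{obsdef}. Put
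\[
\sF(\lambda,L)=\begin{pmatrix}\sM\\ \sC\end{pmatrix},\qquad \Delta(\lambda,L)=\det\sM .
\]
Let $h(\lambda,L)$ be the sum of the moduli of the maximal minors of $\sF$. In the zero-mean case let $\sF^\sharp$ be $\sF$ with the additional rows $\xi\mapsto\int_0^Ly\,dx$. In all other cases let $\sF^\sharp=\sF$. These matrices are entire in $(\lambda,L)$.

We call $L>0$ \emph{regular} if
\begin{itemize}
\item[(R1)] $\sF^\sharp(\lambda,L)$ is injective for every $\lambda\in\C$;
\item[(R2)] there is $N$ such that $h(\lambda,L)\ge|\lambda|^{-N}$ for all large $|\lambda|$.
\end{itemize}

We now express these matrices through waves. Write $V^TU=e^{\mu x}\ba^++e^{-\mu x}\ba^-$. Let $z_j=e^{\mu_jL}$ and $\mathbf z=\diag(z_j)$, so that $\bb^\pm=\mathbf z^{\pm1}\ba^\pm$ are the amplitudes at $x=L$. At a Neumann end $U'=0$. At a Dirichlet end $V^TU$ is a multiple of $p$ and $p^T(V^TU)'=0$. So the homogeneous boundary conditions read $\ba^+=S_0\ba^-$ and $\bb^-=S_L\bb^+$, where each reflection matrix is
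\begin{equation}\label{S}
S=I\quad\text{(Neumann)},\qquad S=-I+\frac{2pp^T\mu}{p^T\mu p}\quad\text{(Dirichlet)} .
\end{equation}
Note that $S^2=I$. When $\bb^-=S_L\bb^+$, the observation is a fixed nonzero multiple of $\ell^T\bb^+$, where
\begin{equation}\label{ell}
\ell_j=r_j\quad\text{(Neumann)},\qquad \ell_j=\mu_j\Big(r_j-p_j\frac{r^T\mu p}{p^T\mu p}\Big)\quad\text{(Dirichlet)} .
\end{equation}
By \eqref{asym} we have $\mu_jp_j^2=O(\lambda^{-1})$ for $j\ne*$, so $p^T\mu p\to\sqrt{m/\alpha}$ as $\lambda\to\infty$. Likewise
\begin{equation}\label{Slim}
\mu^{1/2}S\mu^{-1/2}\ \text{ tends to a diagonal matrix with entries }\pm1 .
\end{equation}
If some $\mu_j$ are replaced by $-\mu_j$, then $p^T\mu p$ still has a nonzero limit and \eqref{Slim} still holds.

Treating $z$ as an independent variable, define
\[
\sK(\lambda,z)=\begin{pmatrix}I-\mathbf zS_0\mathbf zS_L\\ \ell^T\end{pmatrix},\qquad
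\delta(\lambda,z)=\det(I-\mathbf zS_0\mathbf zS_L)=\det\begin{pmatrix}I&\mathbf zS_0\\ \mathbf zS_L&I\end{pmatrix}.
\]
The polynomial $\delta$ has constant term $1$ and degree at most two in each $z_j$.

There are invertible matrices $T_0,T_L$ over $\mathbb F_0$ such that $\ba^-=T_0\xi$ and $\sM\xi=T_L(\bb^--S_L\bb^+)$. Moreover
\[
\bb^+=\mathbf zS_0\ba^-,\qquad (I-\mathbf zS_0\mathbf zS_L)\bb^+=\mathbf zS_0\mathbf z(\bb^--S_L\bb^+).
\]
Therefore, with $z=e^{\mu L}$,
\begin{equation}\label{factor}
\sF=T_1\,\sK(\lambda,z)\,T_2,\qquad \Delta=\det(T_0T_L)\,\delta(\lambda,z)\prod_jz_j^{-1},
\end{equation}
where the entries of $T_1^{\pm1}$ and $T_2^{\pm1}$ are Laurent polynomials in $z$ over $\mathbb F_0$.

\begin{lem}\label{Delta}
There are $N_0\in\mathbb Z$ and $\beta,C>0$, uniform for $L$ in a compact subset of $(0,\infty)$, such that
\[
|\Delta|\le C(1+|\lambda|)^{N_0}e^{\tau|\re\lambda|/2}\quad\text{on }\C,\qquad
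|\Delta|\ge C^{-1}|\lambda|^{N_0}e^{\tau|\re\lambda|/2}\quad\text{for }|\re\lambda|\ge\beta .
\]
\end{lem}

\begin{proof}
Conjugating both reflection matrices by $\mu^{1/2}$ does not change $\delta$. By \eqref{Slim}, the coefficients of $\delta$ therefore converge to those of a product $\prod_j(1\pm z_j^2)$. So, as $\lambda\to\infty$,
\[
\delta\prod_jz_j^{-1}=\prod_j(z_j^{-1}\pm z_j)+o(1)\prod_j(|z_j|+|z_j|^{-1}).
\]
By \eqref{asym}, the last product is comparable to $e^{\tau|\re\lambda|/2}$. If $|\re\lambda|\ge\beta$ with $\beta$ large, every $|z_j|$, including $|z_*|$, stays away from $1$, so the first product has the same size. Finally, $\det(T_0T_L)$ is meromorphic at infinity and is not identically zero.
\end{proof}

\subsection{Uniqueness results}

\begin{lem}\label{codim}
The algebraic set $\mc Z=\{z\in(\mathbb F\setminus\{0\})^d:\ \sK(z)\text{ is not injective}\}$ has dimension at most $d-2$.
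\end{lem}

\begin{proof}
Suppose not. Since $\mc Z\subset\{\delta=0\}$ and $\delta(0)=1$, some irreducible factor $g$ of $\delta$ divides all maximal minors of $\sK$. Choose $j$ such that $g$ depends on $z_j$. On the $j$-th coordinate axis,
\[
\delta(z_je_j)=1-(S_0)_{jj}(S_L)_{jj}z_j^2 .
\]
By \eqref{Slim} this has degree two, which is the largest possible degree of $\delta$ in $z_j$. So each factor of $\delta$ keeps its degree in $z_j$ when restricted to this axis. In particular $g$ has a zero $z=z_je_j$.

At this point $\sK$ has a null vector $\bb\ne0$. Since $\bb=\mathbf zS_0\mathbf zS_L\bb$, it is a multiple of $e_j$. Hence $\ell_j=0$. If $x=L$ is a Neumann end, this contradicts (B2).

Suppose that $x=L$ is a Dirichlet end. Replacing $\mu_l$ by $-\mu_l$ only exchanges the amplitudes $\ba_l^+$ and $\ba_l^-$. So it replaces $\mc Z$ by its image under $z_l\mapsto1/z_l$. The image of the hypersurface $\{g=0\}$ is still not invariant under scaling of $z_j$. The argument above therefore applies, with the same $j$, to every choice of signs. By \eqref{ell},
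\[
\sum_l\epsilon_l\mu_l\,(r_jp_l^2-p_jr_lp_l)=0\qquad\text{for all }\epsilon\in\{\pm1\}^d .
\]
Thus $r_jp_l^2=p_jr_lp_l$ for each $l$. Summing over $l$ gives $r_j=p_j\,r^Tp=0$, again contradicting (B2).
\end{proof}

We use the following theorem of Ax \cite[Theorem 3]{Ax}. \emph{Let $\phi_1,\dots,\phi_k$, $k\ge1$, be holomorphic germs in one variable, no nontrivial rational combination of which is constant. Then the field $\C(\phi_1,\dots,\phi_k,e^{\phi_1},\dots,e^{\phi_k})$ has transcendence degree at least $k+1$ over $\C$.}

The next lemma is the key uniqueness result. The factor $\zeta$, which multiplies componentwise, is needed at high frequencies.

\begin{lem}\label{key}
Let $\zeta\in(\C\setminus\{0\})^d$. Let $L(\lambda)\not\equiv0$ be holomorphic on a disc to which $\mu$ and $V$ have been continued. Then $\sK(\lambda,\zeta e^{\mu(\lambda)L(\lambda)})$ is injective for some $\lambda$ in the disc.
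\end{lem}

\begin{proof}
Put $\phi_j=\mu_jL$ and $z_j=\zeta_je^{\phi_j}$. If the claim fails, $z$ is a point of $\mc Z$ with coordinates in the field of meromorphic functions on the disc. By Lemma \ref{codim}, $\mathbb F_0(z)$ has transcendence degree at most $d-2$ over $\mathbb F_0$, hence at most $d-1$ over $\C$.

Suppose first that no nontrivial rational combination of the $\phi_j$ is constant. By Ax's theorem, $\mathbb F_0(z,L)$ has transcendence degree at least $d+1$ over $\C$. But this degree is at most $d$.

Suppose next that $L\sum t_j\mu_j$ is constant, with $t_l\ne0$ for some $l$. By (B1) the constant is not zero, so $L\in\mathbb F_0$. Any other relation of this kind is proportional to this one; otherwise a nontrivial complex combination of the two would have constant zero, contrary to (B1). So Ax's theorem applies to the $d-1$ functions $\phi_j$, $j\ne l$. It shows that $\mathbb F_0(z)=\mathbb F_0(z,L)$ has transcendence degree at least $d$, a contradiction.
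\end{proof}

Below we use twice the fact that a nonconstant holomorphic curve inside a complex analytic set passes through each of its non-isolated points.

\begin{lem}\label{R1}
Condition (R1) fails for at most countably many $L>0$.
\end{lem}

\begin{proof}
Let $\mc Y\subset\C^2$ be the analytic set where $\sF^\sharp$ is not injective. It suffices to show that each point $(\lambda_1,L_1)\in\mc Y$ with $L_1>0$ is isolated. Otherwise a curve in $\mc Y$ passes through it. If $\lambda$ is nonconstant on the curve, a piece of the curve is a graph $L=L(\lambda)$. This contradicts \eqref{factor} and Lemma \ref{key}. So $\lambda\equiv\lambda_1$ on the curve, and by analyticity $(\lambda_1,L)\in\mc Y$ for all $L$.

Take $0<L\le1$, and let $v=(w,y)\ne0$ be a corresponding eigenfunction. Testing its equation against its complex conjugate gives $\|u'\|_{L^2}\le C\|u\|_{L^2}$, with $C$ independent of $L$. For (c-D) and (m-m) we have $u(0)=0$, so Poincar\'e's inequality gives $u=0$ when $L$ is small. For (h-N) apply the same argument to $(w,y-\bar y)$, whose vector $u$ has mean zero. It shows that $w=0$ and $y=\bar y$. Then $\bar y=0$, by the additional rows of $\sF^\sharp$ if $a=0$, and by (B3) if $a\ge1$. In each case $v=0$, a contradiction.
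\end{proof}

\subsection{The estimate at high frequencies}

We use the o-minimal structure $\mathbb R_{\rm an}$; see \cite{DM}. Its definable functions include the semialgebraic functions and the restrictions of real analytic functions to compact boxes. They are closed under composition and under taking maxima and minima over definable families. We need two further properties.
\begin{itemize}
\item[(O1)] A positive definable function of $k\in[k_0,\infty)$ is at least $k^{-N}$ for some $N$ and all large $k$.
\item[(O2)] The sets in a definable family have a uniformly bounded number of connected components.
\end{itemize}

\begin{prop}\label{regular}
The lengths that are not regular form a set of Hausdorff dimension zero.
\end{prop}

\begin{proof}
By Lemma \ref{R1} it suffices to treat (R2), for $L$ in a compact interval $[L_1,L_2]\subset(0,\infty)$. Lemma \ref{Delta} gives the required bound for $|\re\lambda|\ge\beta$. Since $h(\bar\lambda,L)=h(\lambda,L)$, it remains to consider the rectangles
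\[
D_k=\{\lambda:\ |\re\lambda|\le\beta,\ |\im\lambda-k|\le1\},\qquad k\ge k_0 .
\]
Here $k_0$ is large, and $k$ is for now a real variable. Let $h_\sK$ be the sum of the moduli of the maximal minors of $\sK$. On these rectangles the functions $z_j^{\pm1}$ are bounded. By \eqref{factor}, it is enough to bound $h_\sK(\lambda,e^{\mu L})$ from below by a power of $k$.

\emph{Step 1: a definable family.} By \eqref{asym}, all the points $e^{\mu(\ii k)L_0}$ with $L_0\in[L_1,L_2]$ lie in one compact set $\mc K=\{\zeta:\ C^{-1}\le|\zeta_j|\le C\}$. For $L_0\in[L_1,L_2]$, $\zeta\in\mc K$ and $0\le l\le1/k$ put
\[
\Psi(k,L_0,\zeta,l)=\min_{\lambda\in D_k}h_\sK\Big(\lambda,\ \zeta\,e^{\mu(\lambda)(L_0+l)-\mu(\ii k)L_0}\Big).
\]
The exponent equals $(\mu(\lambda)-\mu(\ii k))L_0+\mu(\lambda)l$, which is bounded by \eqref{asym}. The functions of $\lambda$ that occur are meromorphic at infinity. Hence $\Psi$ is continuous and definable in $\mathbb R_{\rm an}$. Fix an integer $q\ge2$ and define
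\[
\Theta(k)=\min_{L_0,\,\zeta,\,I}\ \max_{l\in I}\ \Psi(k,L_0,\zeta,l),
\]
where $I$ runs over the closed subintervals of $[0,1/k]$ of length $k^{-q}$. The minimum is attained by compactness, and $\Theta$ is definable.

\emph{Step 2: $\Theta(k)>0$.} Suppose that $\Theta(k)=0$, with minimizer $(L_0,\zeta,I)$. Put $\zeta'=\zeta e^{-\mu(\ii k)L_0}$, and consider the analytic set of pairs $(\lambda,L)$ at which $\sK(\lambda,\zeta'e^{\mu(\lambda)L})$ is not injective. It has uncountably many points in $D_k\times(L_0+I)$, so it contains a curve through one of them.

By Lemma \ref{key}, $\lambda$ is constant on this curve. For that value of $\lambda$ and all $L$,
\[
0=\delta(\lambda,\zeta'e^{\mu L})=1+\sum_{\mathbf k\in\{0,1,2\}^d\setminus\{0\}}C_{\mathbf k}\,e^{L\,\mathbf k\cdot\mu(\lambda)} .
\]
By \eqref{asym}, none of the numbers $\mathbf k\cdot\mu(\lambda)$ vanishes if $k_0$ is large. Exponentials with different exponents are linearly independent, so the term $1$ cannot cancel. This is a contradiction.

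\emph{Step 3: covering.} By (O1), $\Theta(k)\ge k^{-N}$ for large $k$, where $N$ depends on $q$. Consequently each component of the set $\{l:\Psi(k,L_0,\zeta,l)<k^{-N}\}$ has length at most $k^{-q}$. By (O2), the number of components is bounded independently of $k,L_0,\zeta$.

Now let $k$ be an integer. Let $L_0$ run over a grid of step $1/k$ in $[L_1,L_2]$ starting at $L_1$, and take $\zeta=e^{\mu(\ii k)L_0}$. We find that
\[
\mc B_k=\Big\{L\in[L_1,L_2]:\ \min_{\lambda\in D_k}h_\sK(\lambda,e^{\mu(\lambda)L})<k^{-N}\Big\}
\]
is covered by $Ck$ intervals of length $k^{-q}$. A length violating (R2) belongs to infinitely many $\mc B_k$. Since $\sum_kk\cdot k^{-q\sigma}<\infty$ for $\sigma>2/q$, such lengths form a set of Hausdorff dimension at most $2/q$. As $q$ is arbitrary, the dimension is zero.
\end{proof}

Let $\mc N$ be the set of lengths that fail to be regular for at least one of the three boundary conditions.

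\subsection{Proof of the main observability result}

Let $\mc P$ be the algebra of entire functions $g$ that satisfy a bound $|g(\lambda)|\le C(1+|\lambda|)^Ne^{b|\re\lambda|}$. By the Paley-Wiener-Schwartz theorem, such a $g$ is the Laplace transform of a distribution supported in $[-b,b]$, whose order is bounded in terms of $N$. We write $g(\partial_t)$ for convolution with this distribution. By Lemma \ref{hf}, the entries of $e^{xH(\lambda)}$ belong to $\mc P$, with bounds uniform for $|x|\le L$.

H\"ormander's theorem \cite[Theorem 1]{Ho}, for the weight $|\re\lambda|+\log(2+|\lambda|)$, says the following. \emph{If $g_1,\dots,g_k\in\mc P$ and $\sum|g_j(\lambda)|\ge C^{-1}(1+|\lambda|)^{-N}e^{-C|\re\lambda|}$ on $\C$, then the $g_j$ generate the unit ideal of $\mc P$.}

By Lemma \ref{Delta}, the kernel of $\Delta(\partial_t)$ is supported in $[-\tau/2,\tau/2]$. Inverting the Laplace transform of $1/\Delta$ on the half-planes $\pm\re\lambda>\beta$ gives two fundamental solutions $\Phi_\pm$ of $\Delta(\partial_t)$. They have finite order, and
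\[
\operatorname{supp}\Phi_+\subset[\tau/2,\infty),\qquad \operatorname{supp}\Phi_-\subset(-\infty,-\tau/2].
\]

\begin{proof}[Proof of Theorem \ref{obs}(i)]
Let $L$ be regular, and write $T=\tau+5\varepsilon$.

\emph{Step 1: recovering the state.} A smooth homogeneous solution satisfies $X'=H(\partial_t)X$. So $e^{-xH}(\partial_t)X(x,\cdot)$ does not depend on $x$, and
\begin{equation}\label{side}
X(x,\cdot)=e^{xH}(\partial_t)\,\iota\xi ,
\end{equation}
where $\xi(t)$ consists of the unprescribed components of $X(0,t)$. The only component of $\sF^\sharp(\partial_t)\xi$ that can be nonzero is $\sC(\partial_t)\xi=\varphi$. Multiplying $\sM(\partial_t)\xi=0$ by $\adj\sM$ gives $\Delta(\partial_t)\xi=0$. Hence
\begin{equation}\label{conv}
\Delta(\partial_t)\varphi=0 .
\end{equation}
By (R1) and (R2), the maximal minors of $\sF^\sharp$ satisfy the hypothesis of H\"ormander's theorem. By Cramer's rule, $\sF^\sharp$ then has a left inverse with entries in $\mc P$. So $\xi=\mathbf g(\partial_t)\varphi$ for a fixed $\mathbf g\in\mc P^d$. By \eqref{side} there is $b>0$ such that
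\begin{equation}\label{long}
\|Z(b+\varepsilon)\|_{\mc H}\le C\|\varphi\|_{C^N[\varepsilon,\,2b+\varepsilon]} .
\end{equation}

\emph{Step 2: shortening the time.} Let $\chi$ be smooth, with $\chi=0$ for $t\le0$ and $\chi=1$ for $t\ge\varepsilon$. Put $\psi=\Delta(\partial_t)(\chi\varphi)$. By \eqref{conv}, $\psi$ is supported in $[-\tau/2,\tau/2+\varepsilon]$. So each $C^k$ norm of $\psi$ is bounded by a $C^{k+N}$ norm of $\varphi$ on $[0,\tau+2\varepsilon]$. The support of $\chi\varphi$ is bounded below, so $\chi\varphi=\Phi_+*\psi$. Together with \eqref{long} and the group property, this gives
\begin{equation}\label{short}
\|Z(0)\|_{\mc H}\le C\|\varphi\|_{C^{N_1}[0,\,\tau+2\varepsilon]}
\end{equation}
for some $N_1$.

\emph{Step 3: negative norms.} Put $s_0=N_1+2$ and $s=k+s_0$. Let $\vartheta$ be the $s$-fold convolution power of $e^{-\beta_0t}\mathbf 1_{(0,\varepsilon/s)}$. It is of class $C^{s-2}$ and is supported in $[0,\varepsilon]$. Apply \eqref{short} to the smooth solution $\tilde Z(t)=\int\vartheta(t')Z(t+\varepsilon+t')\,dt'$.

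For $0\le t\le\tau+2\varepsilon$, the observation of $\tilde Z$ is the integral of $\varphi$ against a translate of $\vartheta$ supported inside $(0,T)$. Its $C^{N_1}$ norm is therefore at most $C\|\varphi\|_{H^{-k}(0,T)}$. On the other hand,
\[
\tilde Z(0)=e^{\varepsilon\mc A}\big(I-e^{(\mc A-\beta_0)\varepsilon/s}\big)^s(\beta_0-\mc A)^{-s}Z(0).
\]
The first two factors are invertible, by the choice of $\beta_0$. Hence $\|Z(0)\|_{-s}\le C\|\tilde Z(0)\|_{\mc H}$, which proves (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{obs}(ii)]
The maximal minors of $\sF$ are $\Delta$ and, up to sign, the entries of the row $\sC\adj\sM$. By (R2) they have finitely many common zeros. Let $\Pi$ be the monic polynomial with these zeros, counted with their common multiplicities. Applying H\"ormander's theorem to the minors divided by $\Pi$, we find $g\in\mc P$ and $\mathbf g\in\mc P^d$ with
\[
g\Delta+\sC(\adj\sM)\,\mathbf g=\Pi .
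\]

Choose $\varepsilon>0$ with $T<\tau-2\varepsilon$, and a nonzero $\chi\in C_c^\infty(-\varepsilon,\varepsilon)$. Put $\psi=(\Phi_+-\Phi_-)*\chi$. Then $\Delta(\partial_t)\psi=0$, and $\psi(t)=0$ for $|t|<\tau/2-\varepsilon$. Also $\psi\not\equiv0$, because $\Phi_+*\chi$ and $\Phi_-*\chi$ are nonzero and have disjoint supports.

Let $\xi=((\adj\sM)\mathbf g)(\partial_t)\psi$ and define $X$ by \eqref{side}. Then $\sM(\partial_t)\xi=0$, so $X$ is a smooth homogeneous solution. Its observation is $\varphi=\Pi(\partial_t)\psi$, which vanishes on an interval longer than $T$. It does not vanish identically, by uniqueness for ordinary differential equations. In the zero-mean case subtract the solution $(0,\bar y)$; this does not change $\varphi$. A translation in time completes the proof.
\end{proof}

\section{Exact controllability results}\label{sec:con}

\subsection{Proofs of Proposition \ref{wp} and Theorem \ref{control}}

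Choose a smooth $v_\sharp(x)$ that satisfies the boundary conditions with $f\equiv1$, and whose $y$-component is zero if $a=0$. Then $v-fv_\sharp$ has homogeneous boundary conditions. It solves the equation with a source term that is a combination of $f,\dot f,\ddot f$ with coefficients in $\mc X$. Duhamel's formula gives a unique solution whose state lies in $C([0,T];\mc H)$. Since $f$ and $\dot f$ vanish at $0$ and $T$, Proposition \ref{wp} follows.

Let $Z$ be a smooth homogeneous solution with observation $\varphi$. For smooth data and $f\in C_c^\infty(0,T)$, integration by parts in \eqref{sys} gives
\[
\frac{d}{dt}[Y(t),Z(T-t)]=f(t)\varphi(T-t).
\]
By \eqref{pair} and density, for all $Y^0\in\mc H$ and $f\in H_0^2(0,T)$,
\begin{equation}\label{dual}
[Y(T)-e^{T\mc A}Y^0,\,Z(0)]=\int_0^Tf(t)\varphi(T-t)\,dt .
\end{equation}

Let $T>\tau$ and $s=k+s_0$. By \eqref{pair} and Theorem \ref{obs}(i),
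\[
\big|[Y^1-e^{T\mc A}Y^0,Z(0)]\big|\le C(\|Y^0\|_s+\|Y^1\|_s)\,\|\varphi\|_{H^{-k}(0,T)} .
\]
So $\varphi(T-\cdot)\mapsto[Y^1-e^{T\mc A}Y^0,Z(0)]$ is a well-defined bounded linear functional on a subspace of $H^{-k}(0,T)$. By the Hahn-Banach theorem it is represented by some $f\in H^k_0(0,T)$ with the required bound. For this control, \eqref{dual} gives $[Y(T)-Y^1,Z(0)]=0$ for a dense set of $Z(0)$. Hence $Y(T)=Y^1$. For real data we may take the real part of $f$. This proves (i).

If $T<\tau$, take $Z$ from Theorem \ref{obs}(ii). By \eqref{dual}, the nonzero continuous functional $[\,\cdot\,,Z(0)]$ vanishes on every state reachable from rest. This proves (ii). \qed

\subsection{Proof of Theorem \ref{space}}

Since the speeds are distinct, first-order perturbation theory in Lemma \ref{hf} gives
\[
\mu_j=(\lambda+\gamma_j)/c_j+O(\lambda^{-1}),\qquad 0\le j\le n+1 .
\]
Here $S_0=S_L=I$. Up to sign, the maximal minors of $\sK$ are $\delta=\prod_l(1-z_l^2)$ and $r_j\prod_{l\ne j}(1-z_l^2)$. The $\gamma_j$ are distinct, so for large $|\lambda|$ all but at most one of the factors $1-z_l^2$ are bounded away from zero. By (B2), condition (R2) holds for every $L$. By Lemma \ref{R1}, all but countably many $L$ are regular. Fix such an $L$.

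The large zeros of $\Delta$ are the solutions of $\mu_j(\lambda)=\ii\sigma_k$, where $\sigma_k=k\pi/L$ and $k\in\mathbb Z$. They are simple and uniformly separated:
\[
\lambda_{jk}=-\gamma_j+\ii c_j\sigma_k+O(1/k),\qquad |k|\ge k_0 .
\]
Take $k_0$ large, remove the other zeros of $\Delta$, and insert a suitable finite number of new simple zeros. By Lemma \ref{Delta} we obtain, after a rotation, a function of sine type with separated zeros and with indicator diagram of length $\tau$. By the Levin-Golovin theorem \cite[Ch.~4]{Yo}, the exponentials associated with the zeros of such a function form a Riesz basis of $L^2(0,\tau)$. Consequently the map
\begin{equation}\label{mom}
f\mapsto\Big(\int_0^Te^{\lambda_{jk}(T-t)}f(t)\,dt\Big)_{j,\ |k|\ge k_0}
\end{equation}
is bounded from $L^2(0,T)$ onto $\ell^2$.

Expand $u=\sum_{k\ge1}u^k(t)\cos\sigma_kx$, and put $\bR_k=\bR+m\sigma_k^{-2}e_0e_0^T$. Then
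\[
\bR_k\ddot u^k+\eta\bD\dot u^k+(\sigma_k^2\bE+\bG)u^k=\tfrac{2K}{L}(-1)^kf\,e_0 .
\]
These equations also define the solution for $f\in L^2(0,T)$. For $|k|\ge k_0$, the number $\lambda_{jk}$ is an eigenvalue of the system with index $|k|$, with an eigenvector $v^{jk}=e_j+O(1/k)$. For $j\ge1$, row $0$ of the eigenvalue equation reads
\[
\big(\alpha(c_0^2-c_j^2)\sigma_k^2+O(k)\big)v^{jk}_0=-\ii c_j\sigma_k\eta\bD_{0j}+O(1).
\]
Hence $|v_0^{jk}|$ is comparable to $1/|k|$ for $j\ge1$, and to $1$ for $j=0$.

The coordinates $x_{jk}=v^{jk}\cdot\big(\bR_k\dot u^{|k|}+(\lambda_{jk}\bR_k+\eta\bD)u^{|k|}\big)$ satisfy
\[
\dot x_{jk}=\lambda_{jk}x_{jk}+\tfrac{2K}{L}(-1)^kv_0^{jk}f,
\]
and
\[
x_{jk}=\bR_{jj}\big(\dot u^{|k|}_j+\ii c_j\sigma_ku^{|k|}_j\big)+O(1/k)\big(|\dot u^{|k|}|+|\sigma_ku^{|k|}|\big).
\]
So the change of coordinates and its inverse are block diagonal in $j$ up to $O(1/k)$. Both remain bounded when the components with $j\ge1$ are given the weight $|k|$. It follows that $\sum|x_{jk}/v_0^{jk}|^2$ is equivalent to the squared $\mc R$-norm of the modes $k\ge k_0$.

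By \eqref{mom}, the map $f\mapsto Y(T)$ is bounded from $L^2(0,T)$ into $\mc R$, and its range has finite codimension. The range is therefore closed. By Theorem \ref{control}(i), whose proof applies to every regular $L$, the range contains all finite Fourier sums. So it equals $\mc R$. \qed

\subsection{Proof of Corollary \ref{stab}}

For (m-m) the form $\fa$ is coercive, and we norm $\mc H$ by the energy. The closed-loop generator $\mc A_c$ has compact resolvent and generates a contraction semigroup, with
\[
\re\langle\mc A_cY,Y\rangle\le-\bE_{aa}|f|^2 .
\]
Let $(\ii\omega-\mc A_c)Y=G$, with $\omega$ real and $|\omega|\ge1$. Then $|f|^2\le C\|G\|\|Y\|$. The first component of the equation gives $|\omega u_a(L)|\le|f|+C\|G\|$.

The vector $X$ solves $X'=H(\ii\omega)X+G_1$, with $\|G_1\|_{L^2}\le C|\omega|\|G\|$. By variation of constants,
\[
|\sF(\ii\omega,L)\xi|\le C|\omega|^N\big(\|G\|+\|G\|^{1/2}\|Y\|^{1/2}\big).
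\]
Since $L$ is regular, $\sF(\ii\omega,L)$ has a polynomially bounded left inverse. So $|\xi|$ and $\|Y\|$ satisfy a bound of the same form. This yields $\|Y\|\le C|\omega|^N\|G\|$ with a new $N$.

With $G=0$, the same argument excludes every eigenvalue $\ii\omega\ne0$. Coercivity of $\fa$ excludes $\omega=0$. Thus $\|(\ii\omega-\mc A_c)^{-1}\|\le C(1+|\omega|)^N$ for all real $\omega$. By the theorem of Borichev and Tomilov \cite{BT}, this implies $\|e^{t\mc A_c}\mc A_c^{-1}\|\le Ct^{-1/N}$. \qed

\subsection{Necessity of the restrictions}\label{sec:nec}

\noindent\textbf{(i) Loss of derivatives.} Let $\eta=0$, and consider a finite-energy motion starting from rest. A layer without an actuator obeys a wave equation with homogeneous boundary conditions and a source in $C^1([0,T];L^2)$. Its final velocity therefore lies in $H^1$. So no single actuator reaches all of $\mc H$.

\medskip
\noindent\textbf{(ii) Exceptional lengths.} Consider (h-N) with $\eta=0$. For large real $\omega$ write $\mu_j(\ii\omega)=\ii k_j(\omega)$ for $j=0,1$, with $k_j>0$. By (B1) the ratio $k_0/k_1$ is not constant, so it is rational for some large $\omega$. There are then infinitely many $L$ for which both $k_0L$ and $k_1L$ belong to $\pi\mathbb Z$. For each of them, $U=\cos(k_jx)Ve_j$, $j=0,1$, are independent eigenfunctions with the same eigenvalue. A nonzero combination of them has $\varphi\equiv0$. By \eqref{dual}, even approximate controllability then fails in every time.

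\medskip
\noindent\textbf{(iii) Control by the moment or the angle.} For three layers, condition (b) says only that $c_1\ne c_2$. If $c_1=c_2$, there are nonzero homogeneous solutions with $w=0$ and $y_1=y_2$, and the actuator $a=0$ does not see them. So for three layers condition (b) is necessary as well as sufficient.

\end{document}
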